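# The sharp pathwise rate of conditional propagation of chaos for interacting neurons in a diffusive scaling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Erny, Löcherbach and Loukianova coupled a system of $N$ spiking neurons, with centred synaptic weights of order $N^{-1/2}$, to its mean field limit with pathwise error $O((\ln N)^{1/5}N^{-1/10})$. We show that the optimal error is of order exactly $\ln N/\sqrt N$. The upper bound holds under weaker assumptions and in a stronger distance. The lower bound holds for every coupling. The main tool removes a rough perturbation from the variance of a martingale by rotating its Gaussian increments, one dyadic scale at a time.

## 1. Introduction

### The model

Fix $\alpha>0$. We assume throughout:

* $f:\mathbb R\to[f_-,f_+]$ is Lipschitz with constant $L_f$, where $0<f_-\le f_+<\infty$;
* the law $\nu$ has mean $0$ and variance $1$, and $\int e^{c|u|}\nu(du)<\infty$ for some $c>0$;
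* the law $\nu_0$ has a finite second moment.

Let $\pi^i(ds,dz,du)$, $i\ge1$, be independent Poisson measures on $\mathbb R_+^2\times\mathbb R$ with intensity $ds\,dz\,\nu(du)$, and let $\bar\pi^i(ds,dz)$ be their projections. Let the $X_0^i$ be i.i.d. with law $\nu_0$, independent of these measures. The finite system is
$$
X^{N,i}_t=X^i_0-\alpha\int_0^tX^{N,i}_sds-\int_0^t\!\!\int X^{N,i}_{s-}\mathbf 1_{\{z\le f(X^{N,i}_{s-})\}}d\bar\pi^i+\frac1{\sqrt N}\sum_{j\le N,\,j\ne i}\int_0^t\!\!\int u\,\mathbf 1_{\{z\le f(X^{N,j}_{s-})\}}d\pi^j .
$$
An atom $(s,z)$ of $\bar\pi^i$ with $z\le f(X^{N,i}_{s-})$ is a *spike* of neuron $i$.

Put $\mathcal E=\sigma(X_0^i,\bar\pi^i:i\ge1)$. Given a Brownian motion $W$ independent of $\mathcal E$, with natural filtration $(\mathcal W_s)$, the limit system is
$$
\bar X^i_t=X^i_0-\alpha\int_0^t\bar X^i_sds-\int_0^t\!\!\int\bar X^i_{s-}\mathbf 1_{\{z\le f(\bar X^i_{s-})\}}d\bar\pi^i+\int_0^t\sqrt{\mathbb E[f(\bar X^i_s)\mid\mathcal W_s]}\,dW_s. \tag{1}
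$$

### Previous results

Convergence in law was proved by Erny, Löcherbach and Loukianova [1]. In [2] they assume in addition that $f\in C^1$ and $|f'(x)|\le C(1+|x|)^{-1-\epsilon}$. They construct $W$, independent of $\mathcal E$, such that
$$
\mathbb E\sup_{t\le T}|a(X^{N,i}_t)-a(\bar X^i_t)|\le C_T(\ln N)^{1/5}N^{-1/10}, \tag{2}
$$
where $a$ is a certain bounded Lipschitz function with continuous positive derivative. To my knowledge, (2) is the best known pathwise bound for this model.

Faster rates are known at fixed times. Erny [3] proved a weak error of order $N^{-1/2}$ for finite-dimensional distributions in related models with smooth coefficients. Bally and Löcherbach [4] give, in an abstract framework with Lipschitz coefficients, a bound of order $N^{-1/2}$ for the quadratic Wasserstein distance between the laws at a fixed time. These statements do not control trajectories in the uniform norm. Theorem 2 shows that the rate $N^{-1/2}$ fails for trajectories in our model.

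### New results

Write $\varepsilon_N=\ln N/\sqrt N$.

**Theorem 1.** For each $N\ge2$ there is, on an extension of the probability space, a Brownian motion $W$ independent of $\mathcal E$ such that for all $T>0$ and $i\le N$,
$$
\mathbb E\sup_{t\le T}|X^{N,i}_t-\bar X^i_t|\le C_T\,\varepsilon_N .
$$
Moreover, with probability at least $1-C_T\varepsilon_N$, the neurons $X^{N,i}$ and $\bar X^i$ have the same spike times in $[0,T]$. The constant $C_T$ does not depend on $N$.

**Theorem 2.** For every $T>0$ there are $c,R>0$ such that, for all large $N$ and every coupling of $X^{N,1}$ and $\bar X^1$,
$$
\mathbb P\big(\exists\,t\le T:\ X_t^{N,1},\bar X^1_t\in[-R,R]\ \text{ and }\ |X^{N,1}_t-\bar X^1_t|\ge c\,\varepsilon_N\big)\ge\tfrac14 .
$$

Thus $\ln N/\sqrt N$ is the optimal rate for every admissible $f,\nu,\nu_0$, both in the usual distance and in the distance used in (2). The exponential moment of $\nu$ is necessary for this rate (Section 7).

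### Method

All neurons receive a common input. We embed it in a Brownian motion, in the manner of Skorokhod. The resulting clock is wrong by about $N^{-1/2}$, which by itself would give an error of about $N^{-1/4}$. We then postpone and average the clock error, one dyadic scale at a time. Each step is a predictable rotation of Gaussian increments and moves the path by about $N^{-1/2}$. There are about $\ln N$ steps.

The dyadic structure is inspired by Komlós, Major and Tusnády [5]. Improving on synchronous couplings of diffusions is an idea used for Euler schemes in [6]. The proof of Lemma 7(iii) uses the Maurey–Pisier rotation argument. Section 5 uses an intertwining in the spirit of Rogers and Pitman, and the lower bound is an argument of Bártfai and Erdős–Rényi type.

We write $\|\cdot\|_q$ for the $L^q(\mathbb P)$ norm, $|y|_t=\sup_{s\le t}|y_s|$ for paths, and $|x|_\infty=\max_k|x_k|$ and $\Delta x_k=x_k-x_{k-1}$ for sequences. Constants $C,c$ may change from line to line and never depend on $N$ or $n$. We extend the probability space whenever we sample from a conditional law.

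## 2. Reduction to the common input

For a càdlàg path $y$ with $y_0=0$, put
$$V_t(y)=y_t-\alpha\int_0^te^{-\alpha(t-s)}y_s\,ds .$$
Define the neuron with input $y$ by $X^i_t(y)=V_t(y)+e^{-\alpha t}c^i_t$. The *label* $c^i$ is piecewise constant and starts at $X^i_0$. It is set to $-e^{\alpha s}V_s(y)$ at each atom $(s,z)$ of $\bar\pi^i$ with $z\le f(X^i_{s-}(y))$. Note that
$$|V(y)|_t\le2|y|_t,\qquad |X^i(y)|_t\le|X_0^i|+4|y|_t .$$
We have $X^{N,i}=X^i(Y^N)$, where
$$
Y^N_t=\frac1{\sqrt N}\sum_{j\le N}\int_0^t\!\!\int u\,\mathbf 1_{\{z\le f(X^{N,j}_{s-})\}}d\pi^j .
$$
By the Burkholder–Davis–Gundy (BDG) inequality, $|Y^N|_T$ is bounded in $L^4$ uniformly in $N$. For deterministic $y$ put $F_t(y)=\mathbb Ef(X^1_t(y))$. Also put $F^N_t=N^{-1}\sum_{i\le N}f(X^{N,i}_t)$.

**Lemma 3.** For $s\le t\le T$, with $C$ depending on $T$:

(a) $|F_t(y)-F_t(y')|\le C\big(|y_t-y'_t|+\int_0^t|y_r-y'_r|\,dr\big)$;

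(b) $|F_t(y)-F_s(y)|\le C\big(|y_t-y_s|+(t-s)(1+|y|_t)\big)$;

(c) $\|F^N_t-F_t(Y^N)\|_2\le CN^{-1/2}$.

*Proof.* (a) Let $d_t=|V_t(y)-V_t(y')|$ and $D_t=d_t+\int_{[0,t]\times[0,f_+]}d_r\,\bar\pi^1(dr,dz)$. Let $\tau$ be the first time at which exactly one of $X^1(y)$, $X^1(y')$ spikes. At times $t<\tau$ they differ by at most $D_t$. The compensation formula gives $\mathbb P(\tau\le t)\le L_f\int_0^t\mathbb ED_r\,dr$. Now use
$$|F_t(y)-F_t(y')|\le L_f\mathbb ED_t+f_+\mathbb P(\tau\le t),\qquad \mathbb ED_t=d_t+f_+\int_0^td_r\,dr .$$

(b) A spike occurs in $(s,t]$ with probability at most $f_+(t-s)$. Otherwise $X^1_t-X^1_s=y_t-y_s-\alpha\int_s^tX^1_r\,dr$.

(c) Let $\|\cdot\|_*$ be the norm on signed measures dual to the functions $\varphi$ with $|\varphi|\le1$ and $\mathrm{Lip}(\varphi)\le1$. Let $\mu^N_t$ be the empirical measure of the labels of the finite system. Let $\mu_t$ be the law of the label at time $t$ for a deterministic input $y$, evaluated at $y=Y^N$. With $V=V(Y^N)$, put
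$$f_t(c)=f(V_t+e^{-\alpha t}c),\qquad \mathcal A_t\varphi(c)=f_t(c)\big(\varphi(-e^{\alpha t}V_t)-\varphi(c)\big).$$
Then $\mu_t(\varphi)=\nu_0(\varphi)+\int_0^t\mu_s(\mathcal A_s\varphi)ds$.

In the finite system, a spike with mark $u$ produces the label $c_s(u)=-e^{\alpha s}(V_{s-}+u/\sqrt N)$. Hence, uniformly over test functions,
$$
(\mu^N_t-\mu_t)(\varphi)=\int_0^t(\mu^N_s-\mu_s)(\mathcal A_s\varphi)\,ds+M_t(\varphi)+O(N^{-1/2}).
$$
Here the signed measure $M_t$ is $\mu^N_0-\nu_0$ plus the compensated sum of the jumps of $\mu^N$.

Let $\phi_x(c)=e^{c-x}\mathbf 1_{\{c\le x\}}$. Since $\varphi=\int(\varphi-\varphi')(x)\,\phi_x\,dx$, Cauchy–Schwarz gives
$$\|M_t\|_*^2\le C\int(1+x^2)M_t(\phi_x)^2dx .$$
By the $L^2$ isometry,
$$
\mathbb EM_t(\phi_x)^2\le\frac CN\Big(\nu_0(\phi_x^2)+\int_0^t\mathbb E\Big[\mu_s^N(\phi_x^2)+\int\phi_x(c_s(u))^2\nu(du)\Big]ds\Big).
$$
We have $\int(1+x^2)\phi_x(c)^2dx\le C(1+c^2)$, and the labels are bounded in $L^2$. So $\mathbb E\|M_t\|_*^2\le C/N$.

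The functions $\mathcal A_s\varphi$ have supremum norm and Lipschitz constant at most $C$. Gronwall's lemma therefore gives $\mathbb E\|\mu^N_t-\mu_t\|_*^2\le C/N$. Test against $f_t$. ∎

By (a) and $F\ge f_-$, the equation
$$
\bar Y_t=\int_0^t\sqrt{F_s(\bar Y)}\,dW_s \tag{3}
$$
has a Lipschitz functional coefficient, hence a unique strong solution. Since $W$ is independent of $\mathcal E$, the processes $\bar X^i=X^i(\bar Y)$ solve (1). Conversely, the last term of (1) is adapted to $W$, so it must solve (3). Thus (1) is well posed.

**Proposition 4.** For each $N\ge2$ there is a Brownian motion $W$, independent of $\mathcal E$, such that $\big\||Y^N-\bar Y|_T\big\|_2\le C_T\varepsilon_N$ for all $T$.

This is proved in Sections 3–6.

*Proof of Theorem 1 from Proposition 4.* Let $\mathbf e=(X^i_0,\bar\pi^i)_{i\ge1}$. The law of $(\mathbf e,Y^N)$ is invariant under permutations of the first $N$ indices. Average the conditional law of $W$ given $(\mathbf e,Y^N)$ over these permutations. This preserves the law of $(Y^N,W)$ and the independence of $W$ and $\mathbf e$. So we may assume that the coupling is exchangeable.

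Put $D=|Y^N-\bar Y|_T$, $\ \Sigma=1+|Y^N|_T+|\bar Y|_T$, $\ \xi_i=1+|X^i_0|$, and
$$
\Gamma_i=\inf\{|z-f(\bar X^i_{s-})|:(s,z)\text{ an atom of }\bar\pi^i,\ s\le T\}.
$$
As long as $X^{N,i}$ and $\bar X^i$ have had the same spikes, they differ by at most $4D$. So if $\Gamma_i>4L_fD$, they have the same spikes throughout $[0,T]$. In all cases they differ by at most $4\xi_i\Sigma$.

Given $W$, the pairs $(\xi_i,\Gamma_i)$ are i.i.d. The compensation formula gives $\mathbb P(\Gamma_i\le\delta\mid W,X_0^i)\le2T\delta$. Let
$$
Q(\delta)=\frac1N\sum_{i\le N}\xi_i\mathbf 1_{\{\Gamma_i\le\delta\}},\qquad \mathcal R=\sup_{\delta\ge0}\big|Q(\delta)-\mathbb E[Q(\delta)\mid W]\big|.
$$
Symmetrize with random signs, order the terms by $\Gamma_i$, and apply Doob's inequality. This gives $\mathbb E\mathcal R^2\le16\,\mathbb E\xi_1^2/N$.

The bound $Q(\delta)\le C\delta+\mathcal R$ holds for all $\delta$ simultaneously, so we may take $\delta=4L_fD$. The proportion of neurons whose spikes differ is then at most $CD+\mathcal R$, and
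$$
\frac1N\sum_{i\le N}|X^{N,i}-\bar X^i|_T\le4D+4\Sigma\,(CD+\mathcal R).
$$
Take expectations, and use Cauchy–Schwarz and exchangeability. ∎

## 3. A multiscale seminorm

For $x=(x_0,\dots,x_n)$ define
$$
\omega_x(k,r)=\max_{0\le i\le n,\ |i-k|\le r}|x_i-x_k|,\qquad [x]=\max_{0\le k\le n}\Big(\sum_{j\ge0}2^{-j}\omega_x(k,2^j)^2\Big)^{1/2}.
$$
This is a seminorm, and $|\Delta x_k|\le[x]\le3|x|_\infty$. Stopping does not increase it: $[x_{\cdot\wedge k}]\le[x]$.

**Lemma 5.** Let $B$ be a Brownian motion, $n\ge2$ and $\lambda>0$. There is a random variable $\mathcal M$ with $\mathbb P(\mathcal M>C\sqrt{\ln n}+x)\le e^{-cx^2}$ for $x\ge0$, such that
$$[(B_{t_k})_{k\le n}]\le\sqrt\lambda\,\mathcal M$$
simultaneously for all $0=t_0\le\dots\le t_n$ with gaps at most $\lambda$. The constants are universal.

*Proof.* By scaling take $\lambda=1$. Extend $B$ to a two-sided Brownian motion. With $j_*=\lceil\log_2n\rceil+1$, put
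$$
Q_l(B)^2=\sum_{j=0}^{j_*}2^{-j}\sup_{|t|\le2^j}|B_{l+t}-B_l|^2 .
$$
For $l=\lfloor t_k\rfloor$, the sampled sequence satisfies $\omega(k,2^j)\le2\sup_{|t|\le2^{j+1}}|B_{l+t}-B_l|$. The terms of its seminorm with $2^j\ge n$ form a geometric series. So the seminorm is at most $\mathcal M:=C\max_{l=0,\dots,n}Q_l(B)$. By scaling, $\mathbb EQ_l(B)^2\le C\ln n$.

Let $\varphi$ be absolutely continuous. Let $b_i$ be the $L^2$ norm of $\varphi'$ on $\{2^{i-1}<|t-l|\le2^i\}$ for $i\ge1$, and on $\{|t-l|\le1\}$ for $i=0$. Then
$$2^{-j/2}\sup_{|t|\le2^j}|\varphi_{l+t}-\varphi_l|\le C\sum_{i\le j}2^{(i-j)/2}b_i .$$
Young's convolution inequality gives $Q_l(\varphi)\le C\|\varphi'\|_{L^2}$. Hence $Q_l$ is $C$-Lipschitz in Cameron–Martin directions. Gaussian concentration and a union bound over $l$ finish the proof. ∎

Call a process $(x_t)_{t\ge0}$ **tame** if for every $A\ge1$ there is $C_A$ with the following property. Whenever $N,n\ge2$ are integers and $\ell=N/n\ge\ln N$, there is an event of probability at least $1-C_AN^{-2}$ on which
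$$
[(x_{t_k})_{k\le n}]\le C_A\sqrt{\ell\ln N}\quad\text{for all }0=t_0\le\dots\le t_n\text{ with gaps at most }A\ell .
$$

We use the KMT theorem [5] in the following form. A centred random walk $S$ whose steps have an exponential moment and variance $\varsigma^2$ can be coupled with a Brownian motion $B$ so that
$$\mathbb P\Big(\max_{k\le M}|S_k-\varsigma B_k|>C\ln M+x\Big)\le Ce^{-cx}.$$
A uniform error of order $\ln N$ does not affect tameness, because $\ln N\le\sqrt{\ell\ln N}$. So Lemma 5 shows that $S_{\lfloor t\rfloor}$ is tame. For a unit Poisson process $\Pi$, it follows that $\Pi_t-t$ is tame: outside an event of probability $O(N^{-2})$, it differs from its value at $\lfloor t\rfloor$ by $O(\ln N)$ on $[0,AN]$.

## 4. Removing a perturbation of the variance

Let $n=2^m$ with $m\ge1$. A **driver** $(\mathcal H,g)$ is a filtration $(\mathcal H_k)_{0\le k\le n}$ together with standard Gaussian variables $g_1,\dots,g_n$, where $g_k$ is $\mathcal H_k$-measurable and independent of $\mathcal H_{k-1}$.

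For $1\le k\le n$, let $\Phi_k(y)\in[f_-,f_+]$ be a function of $y_0,\dots,y_{k-1}$. These functions may be random, but must be $\mathcal H_0$-measurable. Assume that for $0\le a<k\le n$,
$$
|\Phi_k(y)-\Phi_k(y')|\le\frac L{\sqrt n}\Big(|y_{k-1}-y'_{k-1}|+\frac1n\sum_{i<k}|y_i-y_i'|\Big),\tag{H1}
$$
$$
|\Phi_k(y)-\Phi_{a+1}(y)|\le\frac L{\sqrt n}\Big(\max_{a\le i<k}|y_i-y_a|+\Lambda_a(y)\sqrt{k-a}\Big).\tag{H2}
$$
Here $\Lambda_a(y)=\Lambda+n^{-1/2}\max_{i\le a}|y_i|$, where $\Lambda\ge1$ is $\mathcal H_0$-measurable and square integrable. In this section constants depend only on $f_-,f_+,L$.

For a predictable sequence $u$ with $|\Delta u_k|\le f_-/2$, define $Y=\mathcal Y(u,g)$ by
$$
Y_0=0,\qquad\Delta Y_k=\sqrt{\Phi_k(Y)+\Delta u_k}\;g_k .
$$

**Theorem 6.** There are $\gamma\in(0,f_-/2]$ and $C$ with the following property. Suppose that $w_0=0$, that $w_k$ is $\mathcal H_{(k-8)^+}$-measurable for each $k$, and that $[w]\le\gamma$ almost surely. Then there is a standard Gaussian vector $\bar g$, independent of $\mathcal H_0$, such that
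$$
\big\||\mathcal Y(w,g)-\mathcal Y(0,\bar g)|_\infty\big\|_2\le C\|\Lambda\|_2\sqrt{\ln n}.
$$

We will often use the following consequence of the BDG inequality and the discrete Gronwall lemma. Suppose that, over at most $n$ steps, $\delta_k=\delta_k^0+\sum_{i\le k}H_ig_i$, where $H$ is predictable and $|H_i|\le Cn^{-1/2}\max_{l<i}|\delta_l|+\xi_i$. Then for $q\in\{2,4\}$,
$$
\big\||\delta|_\infty\big\|_q^2\le C'\Big(\big\||\delta^0|_\infty\big\|_q^2+\sum_i\|\xi_i\|_q^2\Big).\tag{4}
$$

### 4.1 One window

Fix a window $J=\{a+1,\dots,b\}$ and a past $y_0,\dots,y_a$, and treat $\Phi$ and $\Lambda$ as deterministic. For $d,x\in\mathbb R^J$ with $|d|_\infty\le f_-/2$, let $\Psi=\Psi(d,x)$ continue $y$ by
$$\Delta\Psi_i=\sigma_ix_i,\qquad \sigma_i=\sqrt{\Phi_i(\Psi)+d_i}.$$
Define the frozen coefficients and the remainder by
$$
\theta_i=\theta_i(d)=\sqrt{\Phi_{a+1}(y)+d_i},\qquad\rho_k(d,x)=\sum_{a<i\le k}(\sigma_i-\theta_i)x_i .
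$$

**Lemma 7.** Let $x$ be standard Gaussian, let $|d|_\infty,|d'|_\infty\le f_-/2$, and put $\kappa_J=\Lambda_a(y)|J|/\sqrt n$. Then:

(i) $\big\||\rho(d,x)|_\infty\big\|_2\le C\kappa_J$;

(ii) $\big\||\rho(d,x)-\rho(d',x)|_\infty\big\|_2\le C\kappa_J|d-d'|_\infty$;

(iii) if $R$ is a rotation by an angle $\vartheta$ in a two-dimensional subspace of $\mathbb R^J$, then $\big\||\rho(d,Rx)-\rho(d,x)|_\infty\big\|_2\le C\kappa_J|\vartheta|$.

*Proof.* All square roots are evaluated in $[f_-/2,2f_+]$, where their first two derivatives are bounded. BDG gives $\|\max_{k\in J}|\Psi_k-y_a|\|_4\le C\sqrt{|J|}$. By (H2),
$$
\|\sigma_i-\theta_i\|_4\le C\|\Phi_i(\Psi)-\Phi_{a+1}(y)\|_4\le C\Lambda_a(y)\sqrt{|J|/n}.\tag{5}
$$
BDG now gives (i).

(ii) Let $\eta=|d-d'|_\infty$, and use primes for the objects built from $d'$. By (H1) and (4), $\||\Psi-\Psi'|_\infty\|_2\le C\eta\sqrt{|J|}$. Also
$$
|(\sigma_i-\theta_i)-(\sigma_i'-\theta_i')|\le C\eta\,|\Phi_i(\Psi)-\Phi_{a+1}(y)|+C|\Phi_i(\Psi)-\Phi_i(\Psi')|.
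$$
The right side has $L^2$ norm at most $C\eta\Lambda_a(y)\sqrt{|J|/n}$. Apply BDG.

(iii) Let $v$ be a Euclidean unit vector and $0<\epsilon\le1$. Use the superscript $\epsilon$ for the objects built from $x+\epsilon v$. Then
$$
\Psi^\epsilon_k-\Psi_k=\sum_{a<i\le k}(\sigma^\epsilon_i-\sigma_i)x_i+\epsilon\sum_{a<i\le k}\sigma_i^\epsilon v_i .
$$
Since $\sum|v_i|\le\sqrt{|J|}$, (4) gives $\||\Psi^\epsilon-\Psi|_\infty\|_4\le C\epsilon\sqrt{|J|}$. Hence $\|\sigma_i^\epsilon-\sigma_i\|_4\le C\epsilon\sqrt{|J|/n}$. Next,
$$
\rho^\epsilon_k-\rho_k=\sum_{a<i\le k}(\sigma^\epsilon_i-\sigma_i)x_i+\epsilon\sum_{a<i\le k}(\sigma_i^\epsilon-\theta_i)v_i .
$$
With (5), this yields $\||\rho^\epsilon-\rho|_\infty\|_4\le C\epsilon\kappa_J$. The map $x\mapsto\rho(d,x)$ is locally Lipschitz, hence differentiable almost everywhere. Fatou's lemma gives
$$\big\||\partial_v\rho(d,x)|_\infty\big\|_4\le C\kappa_J .$$

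Let $v_1,v_2$ be an oriented orthonormal basis of the plane, and let $x^t$ be $x$ rotated by the angle $t$. Each $x^t$ is standard Gaussian. So by Fubini's theorem, almost surely and for almost every $t$,
$$
\frac d{dt}\rho(d,x^t)=\langle v_1,x^t\rangle\,\partial_{v_2}\rho(d,x^t)-\langle v_2,x^t\rangle\,\partial_{v_1}\rho(d,x^t).
$$
By Hölder's inequality, the maximum norm of the right side is at most $C\kappa_J$ in $L^2$. Integrate from $0$ to $\vartheta$. ∎

### 4.2 One layer of windows

Partition $\{1,\dots,n\}$ into deterministic windows. Let $u,u'$ have increments bounded by $f_-/2$. On each window $J=\{a+1,\dots,b\}$, assume that $d=(\Delta u_i)_{i\in J}$ and $d'=(\Delta u'_i)_{i\in J}$ are $\mathcal H_a$-measurable. Assume also that each window is of one of two types.

* **Type I.** $J$ splits into two halves of equal length, $d$ and $d'$ are constant on each half, and $\sum_Jd_i=\sum_Jd_i'$.
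* **Type II.** $d$ and $d'$ are constant on $J$, and either $d=d'$ or $b=n$.

Put $\eta_J=|d-d'|_\infty$ and $\mathcal Q=n^{-1}\sum_J\eta_J^2|J|^2$.

**Lemma 8.** There is a driver $(\mathcal H',g')$, with $\mathcal H'_k=\mathcal H_k$ at $k=0$ and at the last point of every window, such that $Y=\mathcal Y(u,g)$ and $Y'=\mathcal Y(u',g')$ satisfy
$$
|Y_k-Y'_k|\le C\eta_J\,\omega_Y(k,|J|)+\mathcal Z\qquad\text{for all }J\text{ and }k\in J,
$$
for a random variable $\mathcal Z\ge0$ with $\mathbb E\mathcal Z^2\le C\,\mathbb E[\Lambda_n(Y)^2\mathcal Q]$.

*Proof.* **The new driver.** On $J$, use the notation of §4.1 with past $Y_0,\dots,Y_a$. Write $\theta=\theta(d)$ and $\theta'=\theta(d')$.

On a window of type I, $\theta$ and $\theta'$ have the same Euclidean norm. Both lie in the plane of vectors that are constant on each half. Let $R$ be the rotation of this plane taking $\theta$ to $\theta'$, extended by the identity on the orthogonal complement. Its angle is at most $C\eta_J$. On a window of type II, let $R$ be the identity.

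Set $g'=Rg$ on $J$. Since $R$ is $\mathcal H_a$-measurable, this vector is standard Gaussian and independent of $\mathcal H_a$. It is also $\mathcal H_b$-measurable. So we obtain a driver by setting
$$\mathcal H'_k=\mathcal H_a\vee\sigma(g'_{a+1},\dots,g'_k)\quad(a\le k<b),\qquad\mathcal H'_b=\mathcal H_b .$$
The sequence $u'$ is predictable for it.

**The linear part.** Put $e_0=0$ and, for $k\in J$,
$$e_k=\sum_{a<i\le k}(\theta_ig_i-\theta_i'g_i').$$
On a window of type I, $\langle\theta',g'\rangle=\langle R\theta,Rg\rangle=\langle\theta,g\rangle$. Therefore $e_b=0$ for every window with $b<n$.

Let $G_J=\max_{k\in J}|\sum_{a<i\le k}g_i|$. The projection of $g$ on the plane above has entries at most $4G_J/|J|$ in absolute value. So $|g'_i-g_i|\le C\eta_JG_J/|J|$. The vector $\theta-\theta'$ has at most two constant pieces and entries $O(\eta_J)$. Hence $|e_k|\le C\eta_JG_J$. In particular,
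$$
\frac1n\sum_{k\le n}\mathbb Ee_k^2\le C\,\mathbb E\mathcal Q.\tag{6}
$$
Since $\theta$ is bounded below and has at most two constant pieces, $G_J\le C\max_{k\in J}|\sum_{a<i\le k}\theta_ig_i|$. The last sum equals $Y_k-Y_a-\rho_k(d,g)$. Thus, for $k\in J$,
$$
|e_k|\le C\eta_J\,\omega_Y(k,|J|)+C\eta_J|\rho(d,g)|_\infty.\tag{7}
$$
Bounding a maximum by a sum, and applying Lemma 7(i) conditionally on $\mathcal H_a$, we get
$$
\mathbb E\max_J\eta_J^2|\rho(d,g)|_\infty^2\le C\,\mathbb E[\Lambda_n(Y)^2\mathcal Q].\tag{8}
$$

**The remainder.** Put $r=Y-Y'-e$. On $J$, let $\tilde Y=\Psi(d',g')$, which continues the past of $Y$. Then for $k\in J$,
$$
r_k-r_a=\rho_k(d,g)-\rho_k(d',g')+\chi_k,\qquad\chi_k=(\tilde Y_k-Y_a)-(Y'_k-Y'_a).
$$
We have $\tilde Y_i-Y_i'=r_i+e_i$ for $i\le a$. Since $e_a=0$, we have $\tilde Y_i-Y_i'=r_a+\chi_i$ for $i\in J$.

Work conditionally on $\mathcal H_a$. Apply (H1) and (4) to $\chi$, and Lemma 7(ii) and (iii) to the difference of the $\rho$ terms. This gives
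$$
\mathbb E\Big[\max_{k\in J}|r_k-r_a|^2\,\Big|\,\mathcal H_a\Big]\le C\Lambda_a(Y)^2\frac{\eta_J^2|J|^2}n+C\frac{|J|}n\Big(\max_{i\le a}r_i^2+\frac1n\sum_{i\le a}e_i^2\Big).
$$
The increments of $Y$, $Y'$ and $e$ over $J$ are centred given $\mathcal H_a$. So $r$, sampled at the ends of the windows, is a martingale. By Doob's inequality, $\mathbb E\max_{i\le b}r_i^2$ is at most $C$ times the sum of the expectations of the last display over the windows up to $b$. By (6), Gronwall's lemma and $\sum_J|J|/n=1$,
$$\mathbb E|r|_\infty^2\le C\,\mathbb E[\Lambda_n(Y)^2\mathcal Q].$$
Combine this with (7) and (8). ∎

### 4.3 Proof of Theorem 6

**Interpolating sequences.** Set $w_k=0$ for $k<0$. For $0\le j\le m$ and $s=2^j$, let $u^j$ be affine between consecutive multiples of $s$, with
$$
u^j_{is}=w_{is-8(s-1)},\qquad 0\le i\le n/s.
$$
Then $u^0=w$ and $u^m=0$. For $j<m$, let $u^{j+1/2}$ be affine between consecutive multiples of $s$, equal to $u^j$ at even multiples and to $u^{j+1}$ at odd multiples.

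We apply Lemma 8 successively, $2m$ times.

* From $u^j$ to $u^{j+1/2}$, cut at the even multiples of $s$. All windows are of type I.
* From $u^{j+1/2}$ to $u^{j+1}$, cut at the odd multiples of $s$. The first and last windows are of type II, and the others are of type I.

**Measurability and size of the increments.** Consider a window $J=\{a+1,\dots,b\}$ at scale $s$. On $\{a,\dots,b\}$, the two sequences are convex combinations of values $w_i$ with
$$a-17s\le i\le a-6s+8 .$$
These values are $\mathcal H_{(a-6s)^+}$-measurable in the original filtration. A layer at scale $s'$ delays the filtration by at most $2s'$, in the sense that $\mathcal H'_k\supset\mathcal H_{(k-2s')^+}$. The preceding layers have total delay at most $4(s-1)+2s<6s$. So the measurability hypothesis of Lemma 8 holds for the current driver.

For any $k\in J$, all these values lie within $\omega_w(k,32s)$ of $w_k$. Put $\Omega_j(k)=2^{-j/2}\omega_w(k,2^{j+5})$. Then
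$$
\sum_j\Omega_j(k)^2\le32\gamma^2,\qquad \eta_J\le4\cdot2^{-j/2}\Omega_j(k).\tag{9}
$$
The increments of both sequences are at most $2\omega_w(k,32s)/s\le12\gamma$ in absolute value. This is at most $f_-/2$ for small $\gamma$.

At scale $2^j$ we have $\mathcal Q\le Cn^{-1}\sum_k\Omega_j(k)^2$. By (9), the sum of the quantities $\mathcal Q$ over all layers is at most $C\gamma^2$ almost surely.

**Summing the errors.** Let $Y=Y^0,Y^{1/2},\dots,Y^m$ be the successive solutions, and put $D=\max_\iota|Y^\iota-Y|_\infty$. This variable is in $L^2$. We have
$$\omega_{Y^\iota}\le\omega_Y+2D,\qquad \Lambda_n(Y^\iota)\le\Lambda_n(Y)+D/\sqrt n .$$
Lemma 8, (9) and Cauchy–Schwarz give
$$
D\le C\max_k\sum_{j<m}\Omega_j(k)\,2^{-j/2}\big(\omega_Y(k,2^{j+1})+2D\big)+\sum_{\rm layers}\mathcal Z\le C\gamma([Y]+D)+\sum_{\rm layers}\mathcal Z .
$$
Moreover,
$$
\sum_{\rm layers}\|\mathcal Z\|_2\le\sqrt{2m}\Big(\sum_{\rm layers}\mathbb E\mathcal Z^2\Big)^{1/2}\le C\gamma\sqrt m\,\Big(\|\Lambda_n(Y)\|_2+\frac{\|D\|_2}{\sqrt n}\Big).
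$$
Since $m\le n$, the terms containing $D$ can be absorbed when $\gamma$ is small. Doob's inequality gives $\|\Lambda_n(Y)\|_2\le C\|\Lambda\|_2$. Hence
$$\|D\|_2\le C\big(\|[Y]\|_2+\sqrt m\,\|\Lambda\|_2\big).$$

Interpolate $Y$ by independent Brownian bridges, scaled by the conditional standard deviations of its increments. This gives a continuous martingale whose bracket grows at rate at most $2f_+$. The Dambis–Dubins–Schwarz theorem and Lemma 5 give $\|[Y]\|_2\le C\sqrt{\ln n}$.

Finally, $Y^m=\mathcal Y(0,\bar g)$ for the last driver, whose initial σ-field is still $\mathcal H_0$. ∎

## 5. An embedding with a tame clock

Under our assumption on $\nu$, Skorokhod embedding times need not have exponential moments. We recover them by allowing a stationary error in space.

**Proposition 9.** There are a filtration $(\mathcal G_t)$, a $(\mathcal G_t)$-Brownian motion $B$, stopping times $0=\tau_0<\tau_1<\cdots$, and $\mathcal G_{\tau_k}$-measurable variables $U_k$ ($k\ge1$) and $\zeta_k$ ($k\ge0$) such that:

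(a) the $U_k$ are i.i.d. with law $\nu$, all $\zeta_k$ have the same Laplace law, and
$$U_1+\dots+U_k=B_{\tau_k}+\zeta_0-\zeta_k;$$

(b) the process $\tau_{\lfloor t\rfloor}-\lfloor t\rfloor$ is tame.

*Proof.* **Construction.** Choose $b>0$ with $\int e^{3b|u|}\nu(du)<\infty$. Put
$$
\mu(x)=\tfrac b2e^{-b|x|},\qquad G(x)=2\int\nu(du)\,u^2\int_0^1(1-r)\,\mu(x-ru)\,dr,\qquad\kappa=\frac{\mu*\nu}G .
$$
Since $e^{-b|u|}\le\mu(x-u)/\mu(x)\le e^{b|u|}$, both $G$ and $\mu*\nu$ are comparable to $\mu$. So the continuous function $\kappa$ takes values in some interval $[\kappa_-,\kappa_+]\subset(0,\infty)$.

Let $\Theta$ be the following Markov process. It starts with density $\mu$ and moves with the increments of $B$. From $x$, it jumps to $x-u$ at rate $\mu(x-u)\nu(du)/G(x)$. The total jump rate is $\kappa(x)$. Let $\tau_k$ and $U_k$ be the times and marks of the jumps, counting marks equal to $0$ as jumps. Let $(\mathcal G_t)$ be the usual augmentation of the filtration generated by $\Theta$ and these marked jumps, and put $\zeta_k=\Theta_{\tau_k}$. The identity in (a) holds by construction.

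**Proof of (a).** Let $\varphi$ be bounded and continuous, and put $h(x)=\mathbb E_x\varphi(\Theta_{\tau_1-})$. By the Feynman–Kac formula, $h$ is a bounded $C^2$ solution of $\frac12h''=\kappa(h-\varphi)$. Taylor's formula and the centring of $\nu$ give
$$
\int h\,(\mu*\nu)-\int h\,\mu=\frac12\int h''G=\int(h-\varphi)\,(\mu*\nu).
$$
Thus $\int h\mu=\int\varphi\,(\mu*\nu)$, which says that $\Theta_{\tau_1-}$ has density $\mu*\nu$. The pair $(\Theta_{\tau_1-},U_1)$ therefore has law $\mu(x-u)\,dx\,\nu(du)$. So $(U_1,\zeta_1)$ has law $\nu\otimes\mu$.

By the Markov property and induction, $(U_1,\dots,U_k,\zeta_k)$ has law $\nu^{\otimes k}\otimes\mu$. This proves (a). Wald's identity gives $\mathbb E\tau_1=\mathbb E\Theta_{\tau_1-}^2-\mathbb E\zeta_0^2=1$, and hence $\mathbb E\tau_k=k$.

**Returns to zero.** Let $\mathcal L$ be the generator of $\Theta$ and $\psi(\lambda)=\int e^{\lambda u}\nu(du)$. Let $\mathcal V_0(x)=\cosh(\epsilon x)$ with $0<\epsilon<b$. As $x\to\pm\infty$, dominated convergence shows that $G/\mu$ tends to constants $G_\pm\in(0,\infty)$, and that
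$$
\frac{\mathcal L\mathcal V_0(x)}{\mathcal V_0(x)}\to\frac{\epsilon^2}2+\frac{\psi(\pm(b-\epsilon))-\psi(\pm b)}{G_\pm}.
$$
Since $\psi'(-b)<0<\psi'(b)$, both limits are negative for small $\epsilon$. Hence $\mathcal L\mathcal V_0\le-c\mathcal V_0+C\mathbf 1_{[-R,R]}$ for some $R$.

Let $\mathcal V_1(x)=1-e^{-\lambda|x|}$ with $\lambda=\sqrt{2\kappa_++2}$. For $x\ne0$,
$$\mathcal L\mathcal V_1(x)\le(-\lambda^2/2+\kappa_+)e^{-\lambda|x|}=-e^{-\lambda|x|}.$$
So for large $C'$, the function $\mathcal V=\mathcal V_0+C'\mathcal V_1\ge1$ satisfies $\mathcal L\mathcal V\le-c'\mathcal V$ away from $0$. By Itô's formula and Fatou's lemma, the hitting time $H$ of $0$ satisfies $\mathbb E_xe^{c'H}\le\mathcal V(x)$. Also $\int\mathcal V\mu<\infty$, and $\mathbb E_0\mathcal V(\Theta_1)<\infty$ because $\mathcal L\mathcal V_0\le C\mathcal V_0$.

**Proof of (b).** Let $H_0=H$, and let $H_{i+1}$ be the first visit to $0$ after time $H_i+1$. The cycles between these times are i.i.d. Their lengths, and $H_0$, have exponential moments by the previous step. The same holds for their numbers of jumps, because $\kappa\le\kappa_+$.

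Let $\Xi_i$ be the length of the $i$-th cycle minus its number of jumps. By the law of large numbers, $\tau_k/k$ converges almost surely to the mean length divided by the mean number of jumps. The variables $\tau_k/k$ have mean $1$, and they are bounded in $L^2$ because $\kappa\ge\kappa_-$. So the limit is $1$, and $\mathbb E\Xi_i=0$.

Let $\mathsf n(t)$ be the number of jumps and $\mathsf c(t)$ the number of completed cycles by time $t$. Outside an event of probability $C_AN^{-2}$, the initial piece and the first $\lceil AN\rceil+1$ cycles all have length and jump count $O(\ln N)$. In that case
$$
\sup_{t\le AN}\Big|t-\mathsf n(t)-\sum_{i\le\mathsf c(t)}\Xi_i\Big|\le C_A\ln N .
$$
The random walk with steps $\Xi_i$ is tame, and $\mathsf c(t)-\mathsf c(s)\le t-s+1$ for $s\le t$. Hence $t-\mathsf n(t)$ is tame.

Its value at $\tau_k$ is $\tau_k-k$. Each difference $\tau_{k+l}-\tau_k$ is stochastically dominated by a sum of $l$ independent exponential variables of rate $\kappa_-$. A Chernoff bound and a union bound show that, for $\ell\ge\ln N$ and a suitable $A'$ depending on $A$,
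$$\tau_{k+\lceil A\ell\rceil+1}-\tau_k\le A'\ell\quad\text{for all }k\le AN,$$
outside an event of probability $C_AN^{-2}$. Apply the tameness of $t-\mathsf n(t)$ with $A'$. ∎

## 6. Proof of Proposition 4

Fix an integer $p\ge0$ and put $\mathcal E_p=\mathcal E\vee\sigma(Y^N_t:t\le p)$.

**Claim.** There is a Brownian motion $W^p$ on $[p,p+1]$, independent of $\mathcal E_p$, with the following property. If $\bar Y^p$ equals $Y^N$ on $[0,p]$ and solves $d\bar Y^p_t=\sqrt{F_t(\bar Y^p)}\,dW^p_t$ on $[p,p+1]$, then
$$
\big\||Y^N-\bar Y^p|_{p+1}\big\|_2\le C_p\varepsilon_N.\tag{10}
$$

We prove the claim in Steps 1–4, where constants may depend on $p$. We may assume that $N$ is large, since for bounded $N$ any independent Brownian motion will do.

**Step 1: embedding.** Given $\mathcal E$, the marks of the atoms of $\pi^1,\dots,\pi^N$ with $z\le f_+$ are i.i.d. Whether such an atom is a spike is determined by $\mathcal E$ and the earlier marks. There are infinitely many spikes, since $f\ge f_-$. Therefore the marks of the successive spikes after time $p$ are i.i.d. with law $\nu$ and independent of $\mathcal E_p$. Together with $\mathcal E_p$, they determine the system.

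We may thus take these marks to be the $U_k$ of Proposition 9, with that whole construction independent of $\mathcal E_p$. Add $\mathcal E_p$ to $\mathcal G_0$.

Let $K(t)$ be the number of spikes in $(p,t]$. The time of the $(k+1)$-st spike is determined by $\mathcal E_p$ and $U_1,\dots,U_k$, so $\{K(t)\le k\}\in\mathcal G_{\tau_k}$. Hence $\tau_{K(t)}$ is a stopping time, and the system up to time $t$ is $\mathcal G_{\tau_{K(t)}}$-measurable.

Let $M\ge1$ be a constant, fixed below. Choose $n=2^m$ such that $\ell=N/n\in[M\ln N,2M\ln N)$. Then
$$\sqrt{(\ln n)/n}\le C\sqrt M\,\varepsilon_N.$$
Put $t_k=p+k/n$, $\ \beta_t=\ell^{-1/2}B_{\ell t}$ and $\mathcal G'_t=\mathcal G_{\ell t}$. For $t\ge p$,
$$
Y^N_t-Y^N_p=n^{-1/2}\beta_{\tau_{K(t)}/\ell}+N^{-1/2}(\zeta_0-\zeta_{K(t)}).\tag{11}
$$

For a sequence $y$ with $y_0=0$, let $Iy$ be the path equal to $Y^N$ on $[0,p]$ and to $Y^N_p+n^{-1/2}y_k$ on $[t_k,t_{k+1})$. Define
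$$
\Phi_k(y)=n\int_{t_{k-1}}^{t_k}F_t(Iy)\,dt .
$$
Lemma 3(a) and (b) give (H1) and (H2), with $\Lambda=1+|Y^N|_p$ and with $L$ independent of $n$, $N$ and $M$. Let $\gamma$ be the constant of Theorem 6.

**Step 2: the clock error.** Put
$$
\lambda_k=N\int_p^{t_k}F^N_t\,dt,\qquad A_k=\tau_{K(t_k)}/\ell,\qquad w_k=A_k-\lambda_k/\ell .
$$
In the natural filtration of the particle system, $K$ has intensity $NF^N_{t-}$. By the time-change theorem for point processes, $K(t_k)=\Pi_{\lambda_k}$ for a unit Poisson process $\Pi$. Therefore
$$
\ell w_k=\big(\tau_{K(t_k)}-K(t_k)\big)+\big(\Pi_{\lambda_k}-\lambda_k\big).
$$
We have $\Delta\lambda_k\in[f_-\ell,f_+\ell]$. Tameness of $\Pi_t-t$ bounds the seminorm of the second term, and also gives $K(t_k)-K(t_{k-1})\le C\ell$. Proposition 9(b) then bounds the first term. No independence is needed, because tameness is uniform over the sampling times.

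Thus $[w]\le C\sqrt{(\ln N)/\ell}\le C/\sqrt M$ with probability at least $1-CN^{-2}$, where $C$ does not depend on $M$. Fix $M$ so that $C/\sqrt M\le\gamma$.

Let $E_k=\{[w_{\cdot\wedge k}]\le\gamma\}\in\mathcal G'_{A_k}$. These events decrease, and $\mathbb P(E_n^c)\le CN^{-2}$. Define $\tilde A_0=0$ and
$$
\tilde A_k=\big(A_k\vee(\tilde A_{k-1}+f_-/2)\big)\wedge(\tilde A_{k-1}+2f_+),\qquad\tilde w_k=\sum_{1\le i\le k}\mathbf 1_{E_i}\Delta w_i .
$$
The $\tilde A_k$ are stopping times. On $E_k$ we have $|\Delta w_i|\le f_-/2$ for $i\le k$, and hence $\tilde A_i=A_i$ for $i\le k$. It follows that $\tilde w_k$ is $\mathcal G'_{\tilde A_k}$-measurable. The sequence $\tilde w$ is $w$ stopped at the last $k$ for which $E_k$ holds, so $[\tilde w]\le\gamma$ always.

**Step 3: looking slightly ahead.** Put
$$
S_k=\tilde A_k+16f_+,\qquad\mathcal H_k=\mathcal G'_{S_k},\qquad Z_k=\beta_{S_k}-\beta_{S_0},\qquad v_k=\Delta\tilde A_k,\qquad g_k=\frac{\Delta Z_k}{\sqrt{v_k}}.
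$$
Since $\tilde A_k\le S_{(k-8)^+}$, both $v_k$ and $\tilde w_k$ are $\mathcal H_{(k-8)^+}$-measurable. By the strong Markov property, $(\mathcal H,g)$ is a driver. Also $\mathcal E_p\subset\mathcal H_0$.

We next show that
$$
\big\||Y^N-IZ|_{p+1}\big\|_2\le C\varepsilon_N.\tag{12}
$$
We use (11), and there are three contributions.

* On $E_n$, for $t\in[t_k,t_{k+1})$ with $t\le p+1$, the time $\tau_{K(t)}/\ell$ is within $16f_+$ of $S_k$. The largest oscillation of $\beta$ over subintervals of $[0,Cn]$ of length $16f_+$ has $L^2$ norm $O(\sqrt{\ln n})$. This contributes $O(\varepsilon_N)$.
* $K(p+1)$ is bounded by an $\mathcal E$-measurable Poisson variable of mean $Nf_+$. The Laplace tails and a union bound give $\|\max_{k\le K(p+1)}|\zeta_k|\|_2\le C\ln N$. This contributes $O(\varepsilon_N)$.
* Both paths have supremum bounded in $L^4$. So $E_n^c$ contributes at most $C\,\mathbb P(E_n^c)^{1/4}\le CN^{-1/2}$.

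On $E_n$ we have $v_k=n\int_{t_{k-1}}^{t_k}F^N_t\,dt+\Delta\tilde w_k$. Lemma 3(a), Lemma 3(c) and (12) therefore give
$$\|v_k-\Phi_k(Z)-\Delta\tilde w_k\|_2\le C\varepsilon_N .$$
By (4), $\big\||Z-\mathcal Y(\tilde w,g)|_\infty\big\|_2\le C\sqrt n\,\varepsilon_N$.

Now apply Theorem 6 to $\tilde w$. We obtain a standard Gaussian vector $\bar g$, independent of $\mathcal E_p$, such that $\bar y=\mathcal Y(0,\bar g)$ satisfies
$$
\big\||Y^N-I\bar y|_{p+1}\big\|_2\le C\varepsilon_N+C\sqrt{(\ln n)/n}\le C\varepsilon_N.\tag{13}
$$

**Step 4: continuous time.** Let $W^p$ have increments $n^{-1/2}\bar g_k$ over $[t_{k-1},t_k]$, and fill it in with independent Brownian bridges. It is a Brownian motion independent of $\mathcal E_p$.

Let $\tilde Y$ equal $Y^N$ on $[0,p]$, with $d\tilde Y_t=\sqrt{\Phi_k(\bar y)}\,dW^p_t$ on $[t_{k-1},t_k]$. This process is adapted to the filtration generated by $\mathcal E_p$ and $W^p$. It agrees with $I\bar y$ on the grid, so
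$$\big\||\tilde Y-I\bar y|_{p+1}\big\|_2\le C\sqrt{(\ln n)/n}\le C\varepsilon_N .$$
By Lemma 3(a) and (b), $\|\Phi_k(\bar y)-F_t(\tilde Y)\|_2\le C\varepsilon_N$ for $t\in[t_{k-1},t_k)$. Doob's inequality and Gronwall's lemma give $\||\tilde Y-\bar Y^p|_{p+1}\|_2\le C\varepsilon_N$. With (13), this proves the claim.

**Step 5: concatenation.** Realize each $W^p$ from its conditional law given $\mathcal E_{p+1}$, using a fresh independent uniform variable $\upsilon_p$. This preserves the claim. The pieces $W^0,\dots,W^{p-1}$ are measurable with respect to $\mathcal E_p\vee\sigma(\upsilon_0,\dots,\upsilon_{p-1})$, and $W^p$ is independent of this σ-field. So the pieces concatenate to a Brownian motion $W$ independent of $\mathcal E$.

Let $\bar Y$ solve (3). On $[p,p+1]$, the processes $\bar Y$ and $\bar Y^p$ solve the same equation, with pasts that are jointly independent of $W^p$. Lemma 3(a), Doob's inequality and Gronwall's lemma give
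$$
\big\||\bar Y^p-\bar Y|_{p+1}\big\|_2\le C_p\big\||Y^N-\bar Y|_p\big\|_2 .
$$
Induction on $p$, using (10), proves Proposition 4 and hence Theorem 1. ∎

## 7. Optimality

*Proof of Theorem 2.* We may decrease $T$ so that $f_+T\le1/4$. Extend the given coupling so that each process comes with its own driving noises. Each of the two neurons spikes in $[0,T]$ with probability at most $1/4$. Choose $R$, independent of $N$, so that each leaves $[-R,R]$ during $[0,T]$ with probability at most $1/16$. The event $E$ that neither spikes and neither leaves $[-R,R]$ then has probability at least $3/8$.

Choose $u_0>0$ with $p_0=\nu([u_0,\infty))>0$. For a small constant $\theta>0$, put
$$\delta=\theta^3\,\frac{\ln N}N,\qquad k=\lceil\theta\ln N\rceil .$$
Take $\lfloor T/\delta\rfloor$ disjoint intervals of length $\delta$ in $[0,T]$. Call such an interval a *burst* if $\pi^2+\dots+\pi^N$ has exactly $k$ atoms in it with $z\le f_+$, and all of these have $z\le f_-$ and $u\ge u_0$. These events are independent. For large $N$, each has probability
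$$
e^{-(N-1)f_+\delta}\,\frac{((N-1)f_-p_0\delta)^k}{k!}\ge N^{-f_+\theta^3}\big(f_-p_0\theta^2/4\big)^{2\theta\ln N}\ge N^{-1/2},
$$
provided $\theta$ is small. So a burst exists with probability tending to $1$. On $E$, the increment of $X^{N,1}$ over a burst is at least
$$u_0\theta\,\varepsilon_N-\alpha R\delta .$$

The bracket of $\bar Y$ grows at rate at most $f_+$. By the exponential martingale inequality, its increment over a given interval exceeds $2\sqrt{f_+\delta\ln N}$ with probability at most $N^{-2}$. So, outside an event of probability tending to $0$, on $E$ the increment of $\bar X^1$ over every one of the intervals is at most
$$2\sqrt{f_+}\,\theta^{3/2}\varepsilon_N+\alpha R\delta .$$

Choose $\theta$ so small that also $2\sqrt{f_+\theta}\le u_0/2$. Note that $\delta=o(\varepsilon_N)$. For large $N$, with probability at least $1/4$, the event $E$ holds and the two neurons differ by at least $u_0\theta\varepsilon_N/5$ at one endpoint of a burst. All the probability estimates used only the marginal laws, so they are uniform over couplings. ∎

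**Necessity of the exponential moment.** Suppose only that $\nu$ has mean $0$ and variance $1$. Suppose that for some $T>0$ and all $N\ge2$ there are couplings with $\mathbb E|X^{N,1}-\bar X^1|_T\le C\varepsilon_N$. We may again assume $f_+T\le1/4$.

By Markov's inequality, with probability at least $1/4$ neither neuron spikes and their distance stays at most $4C\varepsilon_N$. On this event $\bar X^1$ is continuous, so all jumps of $X^{N,1}$ have size at most $8C\varepsilon_N$. Therefore
$$
\exp\big(-(N-1)f_-T\,\nu(|u|>8C\ln N)\big)\ge\tfrac14 .
$$
This gives $\nu(|u|>8C\ln N)=O(1/N)$, so $\nu$ has an exponential moment.
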